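\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\PP{\mathcal{P}}
\def\N{\mathcal{N}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\E{\mathcal{E}}
\def\ep{\epsilon}
\def\ve{\varepsilon}
\def\si{\sigma}
\def\La{\Lambda}
\def\dv{\operatorname{div}}

\begin{document}

\title[Euler--Maxwell with vorticity and without weights]{Long term regularity without weights for the one-fluid Euler--Maxwell system in 3D with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ionescu and Lie proved that small, smooth, localized solutions of the one-fluid Euler--Maxwell system exist for a time inversely proportional to a weighted Sobolev norm of the initial vorticity. We remove the weights and the vector-fields from this theorem, and replace the Sobolev norm of the vorticity by a H\"older norm. The data need only be small in $H^{32}$ and logarithmically better than square integrable. This gives a new global result even when the vorticity vanishes. For axisymmetric data without swirl we show that the lifespan exceeds the inverse size of the vorticity by an unbounded factor.
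\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ions in a plasma are much heavier than the electrons, and to a first approximation they form a fixed uniform background. The electrons then move as a compressible charged fluid, coupled to the Maxwell equations. In the units of \cite{IL}, the density $1+n$, the velocity $v$, and the fields $E,B$ are functions on $\R^3$ that solve
\begin{equation}\label{EM}
\begin{cases}
\partial_tn+\dv((1+n)v)=0,\\
\partial_tv+v\cdot\nabla v+d\nabla n+E+v\times B=0,\\
\partial_tE-\nabla\times B-(1+n)v=0,\\
\partial_tB+\nabla\times E=0,
\end{cases}
\end{equation}
where $d\in(0,1)$ is fixed. The evolution preserves the constraints
\begin{equation}\label{constr}
\dv B=0,\qquad \dv E+n=0.
\end{equation}
The \emph{vorticity} $Y:=B-\nabla\times v$ solves $\partial_tY=\nabla\times(v\times Y)$, so it is carried by the fluid and does not disperse. We study how long small solutions remain smooth.

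\subsection{The main theorems}
The following norm takes the place of spatial localization.

\begin{definition}
For $T\in[1,\infty]$ let
\[
\|f\|_{Z(T)}:=\sup_{1\le R\le T,\ R<\infty}\ \log^8(2+R)\inf_{f=f_1+f_2}\big(R^{-1}\|f_1\|_{L^1}+\|f_2\|_{L^2}\big).
\]
\end{definition}

This norm is translation invariant and monotone in $|f|$. For $p\in[1,2)$ we have
\begin{equation}\label{Zemb}
\begin{gathered}
\|f\|_{Z(\infty)}\lesssim_p\|f\|_{L^p},\qquad \|f\|_{Z(\infty)}\lesssim\|\log^8(2+|x|)f\|_{L^2},\\
\|f\|_{Z(T)}\le\log^8(2+T)\|f\|_{L^2}.
\end{gathered}
\end{equation}
To see this, let $f_1$ be the restriction of $f$ to $\{|f|>R^{-2/p}\|f\|_{L^p}\}$, its restriction to $\{|x|<R^{1/3}\}$, and $0$, respectively.

\begin{theorem}\label{Main1}
Let $d,\alpha\in(0,1)$ and $N:=32$. There are $\bar\ep,c>0$, depending only on $d$ and $\alpha$, for which the following holds. Let $T_0\in[16,\infty]$, and suppose that the data satisfy \eqref{constr} and
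\begin{equation}\label{small}
\|(n_0,v_0,E_0,B_0)\|_{H^N}+\|(n_0,v_0,E_0,B_0)\|_{Z(T_0)}\le\ep\le\bar\ep.
\end{equation}
Set $Y_0:=B_0-\nabla\times v_0$ and
\[
\delta_0:=\|Y_0\|_{L^\infty}\log\Big(e+\frac{\|Y_0\|_{C^\alpha}}{\|Y_0\|_{L^\infty}}\Big)\lesssim\|Y_0\|_{C^\alpha},
\]
with $\delta_0:=0$ if $Y_0=0$. Then, for every finite
\[
T\le\min(T_0,\,c/\delta_0),
\]
the system \eqref{EM}--\eqref{constr} has a unique solution in $C([0,T]:H^N)$ with these data, and
\[
\|(n,v,E,B)(t)\|_{H^N}\lesssim\ep,\qquad\|Y(t)\|_{C^\alpha}\lesssim\|Y_0\|_{C^\alpha},\qquad t\in[0,T].
\]
If $T_0=\infty$ and $Y_0=0$, then the solution is global and scatters in $L^2$.
\end{theorem}

We call the data \emph{axisymmetric without swirl} if they are invariant under rotations about the $x_3$-axis and, in cylindrical coordinates, $v_0\cdot e_\theta=E_0\cdot e_\theta=0$ and $B_0$ is parallel to $e_\theta$.

\begin{theorem}\label{Main2}
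There are $\bar\ep,\bar\delta,c>0$, depending only on $d$, for which the following holds. Suppose that the data are axisymmetric without swirl, satisfy \eqref{constr} and \eqref{small} with $T_0=\infty$, and $\|Y_0\|_{W^{1,\infty}}\le\delta_1$ for some $\delta_1\in(0,\bar\delta]$. Then the solution exists in $C([0,T]:H^N)$ with
\[
T=\frac{c}{\delta_1}\,\log\log\log\log\frac1{\delta_1}.
\]
\end{theorem}

\begin{remark}
(i) The theorem of Ionescu--Lie \cite[Theorem 1.2]{IL} assumes that $100$ derivatives and rotation vector-fields of the data are small in $L^2$, and that more than $50$ of them are small with a weight $\langle x\rangle^{1+\beta}$. Its lifespan is the inverse of a weighted norm of $Y_0$ of order $52$. These assumptions imply \eqref{small} with $T_0=\infty$, and that norm of $Y_0$ dominates $\delta_0$.

(ii) By \eqref{Zemb}, the lifespan $c/\delta_0$ holds for all data that are small in $H^{32}\cap L^p$, for any one $p<2$. If the data are only assumed to have size $\ep$ in $H^{32}$, the lifespan is at least
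\[
\min\big(c/\delta_0,\ \exp(c\ep^{-1/8})\big).
\]

(iii) The time $c/\delta_0$ can be much longer than the inverse of any $L^2$-based norm of $Y_0$. Take $n_0=v_0=E_0=0$ and $B_0=\ep R^{-3/2}(\log R)^{-8}y(x/R)$, where $y\in C_0^\infty$ is divergence free and $R$ is large. Theorem \ref{Main1} gives a lifespan $\gtrsim R^{3/2}/\ep$, while $\|Y_0\|_{L^2}^{-1}\approx(\log R)^8/\ep$.

(iv) In Theorem \ref{Main2} the size $\ep$ of the data does not have to tend to $0$ with $\delta_1$.

(v) We do not know whether the logarithm can be dropped when $T_0=\infty$, or whether $c/\delta_0$ can be exceeded without symmetry. The numbers $32$ and $8$ are not optimized.
\end{remark}

\subsection{Previous work on long-term regularity}
For irrotational solutions, \eqref{EM} is a quasilinear system of Klein--Gordon equations with two speeds. Germain \cite{Ge} observed that such systems have large resonant sets, so the normal form of Shatah \cite{Sh} does not remove their quadratic terms. Small global irrotational solutions were constructed by Germain--Masmoudi \cite{GM} and Ionescu--Pausader \cite{IP}. The two-fluid model was treated in \cite{GIP} and the two-dimensional problem in \cite{DIP}. The three-dimensional results rest on stationary phase analysis, and require roughly one full power of $|x|$ in $L^2$.

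Much less localization is needed when there are no time resonances. Small Sobolev data give global solutions in three dimensions for nonresonant semilinear Klein--Gordon equations (Schottdorf \cite{Sc}) and for the scalar quasilinear equation (Hou--Yin \cite{HY}). For gravity water waves, Zheng \cite{Zh} combined Strichartz estimates with normal forms. He obtained almost global solutions without weights, and global solutions with an arbitrarily small power weight. Our treatment of the nonresonant terms follows the same strategy. For a resonant semilinear problem, the Dirac--Klein--Gordon system, Candy--Herr \cite{CH} proved scattering without weights but with some angular regularity.

\subsubsection{Nontrivial vorticity}
The closest earlier result is \cite{IL}, where the question of going past the inverse size of the vorticity is also raised. Similar bounds are known for the Euler--Korteweg system \cite{Au} and for water waves \cite{GP}. Sun \cite{Su} removed the weights from the rotational part of the data for the Euler--Korteweg and two-fluid Euler--Maxwell systems, and noted that his method applies to \eqref{EM}. His lifespan is the inverse of an $H^s$ norm of the rotational part, $s>5/2$, and this part may be rougher than we allow. His proof perturbs a global irrotational solution with integrable decay, so the rest of the data must still be localized. Integrable decay is not available under \eqref{small}, even for the linear flow.

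\subsection{Main ideas of the proof}
There are four ingredients.

\emph{A trilinear estimate in $L^2$.} Resonant interactions of three waves with no localization lose only a power of $\log T$ on an interval of length $T$ (Lemma \ref{Tri}). This comes from a nonlinear Loomis--Whitney inequality in the spirit of \cite{BCW,BHT,BH}, which we prove with the Cauchy--Schwarz argument of Koch--Steinerberger \cite{KS}. The point specific to \eqref{EM} is that transversality degenerates only at collinear frequencies, and there only to first order.

\emph{A splitting that pays for the logarithms.} On an interval $[T^{1/10},T]$ we write the dispersive part of the solution as a free wave with integrable decay plus a remainder of size $(\log T)^{-8}$ in $L^2$. We measure the remainder in the quadratic variation norms of \cite{KoT,HHK}.

\emph{Energy estimates with only square integrable decay.} We remove the nonresonant cubic terms by modifying the energy, as in \cite{HITW}. The resonant high-frequency terms involve two light waves and gain a derivative. A gain of this kind is also used in \cite{DIP}.

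\emph{A corrected flow map.} By Amp\`ere's law, the oscillating part of $v$ is a time derivative up to quadratic terms. This controls the particle trajectories, and hence $Y$, although $\nabla v$ is not known to be integrable in time.

\subsection{Organization}
Section \ref{prelim} sets up the bootstrap argument, and Section \ref{lemmas} contains the linear and trilinear estimates. Section \ref{energy} treats the energy and the vorticity. Sections \ref{high} and \ref{low} close the bootstrap, and Section \ref{final} proves the two theorems.

\section{Preliminaries}\label{prelim}

Implicit constants, and constants denoted by $C$, depend only on $d$ (and on $\alpha$ when H\"older norms appear).

\subsection{Diagonalization}
Let $\rho:=2\sqrt d(\sqrt{1+n}-1)$, so that $n=\rho/\sqrt d+\rho^2/(4d)$, and let $w:=(\rho,v,E,B)$. We call $\rho,v_1,v_2,v_3$ the \emph{fluid components} of $w$. The system \eqref{EM} becomes the symmetric hyperbolic system
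\begin{equation}\label{sym}
(\partial_t+iL)w=\N:=Q(w,w)+\big(0,0,\rho^2v/(4d),0\big),
\end{equation}
where
\begin{align*}
iLw&:=\big(\sqrt d\dv v,\ \sqrt d\nabla\rho+E,\ -\nabla\times B-v,\ \nabla\times E\big),\\
Q(w,w')&:=\big(-v\cdot\nabla\rho'-\tfrac12\rho\dv v',\ -v\cdot\nabla v'-\tfrac12\rho\nabla\rho'-v\times B',\ d^{-1/2}\rho v',\ 0\big).
\end{align*}
The first order part of $Q(w,w')$ is $-v\cdot\nabla\mathsf Fw'-\frac i2\rho\,\mathsf A(-i\nabla)w'$, where
\[
\mathsf Fw:=(\rho,v,0,0),\qquad \mathsf A(\xi)w:=(\xi\cdot v,\xi\rho,0,0).
\]
We will use the following feature of $Q$.
\begin{itemize}
\item[(F)] Each monomial of $w''\cdot Q(w,w')$ has at least two fluid components. If it contains a derivative, then it has three.
\end{itemize}

Let $\PP:=\{\pm e,\pm b\}$ and
\[
\La_{\pm e}(\xi):=\pm\sqrt{1+d|\xi|^2},\quad\La_{\pm b}(\xi):=\pm\sqrt{1+|\xi|^2},\quad\La_0:=0,\quad D_\si:=\partial_t+i\La_\si.
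\]
The Hermitian matrix $L(\xi)$ has the eigenvalues $\La_\si(\xi)$, $\si\in\PP$. The corresponding eigenvectors are
\begin{equation}\label{eig}
\Big(\frac{\sqrt d|\xi|}{\La_\si},\frac\xi{|\xi|},\frac{i\xi}{|\xi|\La_\si},0\Big)\ \text{ if }\si=\pm e,\qquad
\Big(0,\frac{-iy}{\La_\si},y,\frac{\xi\times y}{\La_\si}\Big),\ y\perp\xi,\ \text{ if }\si=\pm b.
\end{equation}
The orthogonal projections $\Pi_\si$ on these eigenspaces are Mikhlin multipliers, so they are bounded on $L^p$, $1<p<\infty$. Let
\[
\Pi:=\sum_{\si\in\PP}\Pi_\si,\qquad U_\si:=\Pi_\si w,\qquad U:=\Pi w.
\]
The range of $\Pi$ is given by the equations $B=\nabla\times v$ and $\rho+\sqrt d\dv E=0$. By \eqref{constr} we have $\dv Y=0$ and $\rho+\sqrt d\dv E=-\rho^2/(4\sqrt d)$. It follows that
\begin{equation}\label{decomp}
\begin{gathered}
w=U+U_0+U_*,\qquad U_0:=\Pi_0w:=(0,-\nabla\times\La_b^{-2}Y,0,\La_b^{-2}Y),\\
U_*:=(\phi,0,-\sqrt d\nabla\phi,0),\qquad\phi:=-\La_e^{-2}(\rho^2)/(4\sqrt d).
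\end{gathered}
\end{equation}
Indeed, $U_0$ and $U_*$ lie in the kernel of $L$, and $w-U_0-U_*$ lies in the range of $\Pi$. The operator $\Pi_0$ has a smooth symbol of order $0$, and $\Pi_0L=0$. Thus
\begin{equation}\label{Ueq}
D_\si U_\si=\Pi_\si\N,\qquad\si\in\PP\cup\{0\}.
\end{equation}

These formulas give two facts for $|\xi|\ge1$. First, the fluid rows of $\Pi_{\pm b}(\xi)$ are $O(|\xi|^{-1})$. Second, with $\iota_{\pm e}:=\pm1$ and $\iota_0:=0$,
\begin{equation}\label{acoustic}
\Pi_\si\mathsf F=\Pi_\si+O(|\xi|^{-1}),\qquad\Pi_\si\mathsf A(\xi)=\iota_\si|\xi|\Pi_\si+O(1),\qquad\si\in\{e,0,-e\}.
\end{equation}

\subsection{Main notation and definitions}
Let $1=\sum_{k\ge0}\varphi_k$ be a smooth radial dyadic partition of unity, with $\varphi_0$ supported in $\{|\xi|\le2\}$ and $\varphi_k$ supported in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$ for $k\ge1$. Let $P_k$ be the associated multipliers. A function \emph{has frequency $2^k$} if its Fourier transform in $x$ is supported in $\operatorname{supp}\varphi_k$. Let
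\[
\|Y\|_{\B}:=\sum_{k\ge0}\|P_kY\|_{L^\infty},\qquad a(t):=\|w(t)\|_{W^{14,6}}.
\]
For $\si\in\PP$ and $u:I\to L^2$ define
\[
[u]_{\si,I}:=\sup\Big(\sum_l\big\|e^{is_{l+1}\La_\si}u(s_{l+1})-e^{is_l\La_\si}u(s_l)\big\|_{L^2}^2\Big)^{1/2},
\]
where the supremum is over finite increasing sequences in the interval $I$, and
\[
\|u\|_{V_\si(I)}:=\sup_{t\in I}\|u(t)\|_{L^2}+[u]_{\si,I}.
\]
We write $\|u\|_V$ when $\si$ and $I$ are clear.

\subsubsection{Standing assumptions}
Until Section \ref{final} we fix $T\in[16,\infty)$ and $T'\in[0,T]$. We assume that $w$ solves \eqref{sym} and \eqref{constr} on $[0,T']$, is continuous with values in every $H^s$, and satisfies
\begin{equation}\label{standing}
\|w(0)\|_{H^N}+\|w(0)\|_{Z(T)}\le\ep,\qquad\sup_{t\le T'}\|Y(t)\|_\B\le\delta\le c_1\frac{\log\log T}{T}.
\end{equation}
Here $c_1\in(0,1)$ is a small constant.

Choose $0=t_0<t_1<\dots<t_{j_*}=T$ with $t_1\in[16,16^{10})$ and $t_{j+1}=t_j^{10}$ for $j\ge1$. For $0\le j<j_*$ let
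\[
I_j:=[t_j,t_{j+1}]\cap[0,T'],\qquad m_j:=\log_2t_{j+1}\approx10^j.
\]
Since $t^{-1}\log\log t$ decreases for $t\ge16$,
\begin{equation}\label{deltam}
\delta\,2^{m_j}\le c_1\log m_j.
\end{equation}

\subsubsection{The splitting}
On each $I_j$ we write $U=U^\sharp+U^\flat$. On $I_0$ we take $U^\sharp:=0$. If $j\ge1$, we use the $Z(T)$ norm with $R=t_j^{1/10}$ to write
\[
w(0)=f_1+f_2,\qquad\|f_1\|_{L^1}\lesssim\ep\,t_j^{1/10},\qquad\|f_2\|_{L^2}\lesssim\ep\,m_j^{-8},
\]
with $f_1,f_2$ real. We choose $k_*$ with $2^{30k_*}\approx m_j^8$ and define the free wave
\begin{equation}\label{sharp}
U^\sharp(t):=P_{\le k_*}\Pi\Big[e^{-itL}f_1+\int_0^{t_{j-1}}e^{-i(t-s)L}\N(s)\,ds\Big],\qquad t\in I_j.
\end{equation}
Let $U^\sharp_\si:=\Pi_\si U^\sharp$ and $U^\flat_\si:=\Pi_\si U^\flat$. Notice that $[U^\flat_\si]_{\si,I_j}=[U_\si]_{\si,I_j}$.

\subsection{The main bootstrap proposition}
With $N_{\pm b}:=32$ and $N_{\pm e}:=30$, let
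\begin{align*}
\mathcal M_j:={}&\sup_{I_j}\|w\|_{H^N}+\sup_{k\ge0,\,\si\in\PP}2^{N_\si k}\|P_kU_\si\|_{V_\si(I_j)}\\
&+m_j^8\sup_{I_j}\|U^\flat\|_{L^2}+m_j^{15/2}\sup_{\si\in\PP}\|U^\flat_\si\|_{V_\si(I_j)}.
\end{align*}
For a large constant $\overline C$ let
\[
\gamma:=(\overline C\ep)^{1/3},\qquad\ve_j:=\overline C\ep\,m_j^{1/10}.
\]

\begin{proposition}\label{boot}
One can choose $c_1$ and $\overline C$, depending only on $d$, so that the following holds for all sufficiently small $\ep$. Assume \eqref{standing} and
\begin{equation}\label{hyp}
\mathcal M_j\le\ve_j\qquad\text{whenever }t_j<T'.
\end{equation}
Then $\mathcal M_j\le\ve_j/2$ whenever $j<j_*$ and $t_j\le T'$. Moreover,
\begin{equation}\label{concl}
\|w(t)\|_{H^N}\lesssim\ep\,e^{C\delta t}\quad\text{for }t\le T',\qquad\|a\|_{L^2\cap L^\infty([0,T'])}\lesssim\gamma.
\end{equation}
\end{proposition}

The implicit constants below do not depend on $c_1$, $\overline C$, $T$, or $j$. The functions $e^{it\La_\si}U_\si$ are $C^1$ in time with values in every $H^s$, so $\mathcal M_j$ is continuous in $T'\ge t_j$. A continuity argument starting from $T'=0$ therefore shows that
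\begin{equation}\label{apriori}
\text{\eqref{standing} alone implies \eqref{hyp} and \eqref{concl}.}
\end{equation}

\section{Some lemmas}\label{lemmas}

\subsection{Linear estimates}
For $\si\in\PP$ we use the standard Klein--Gordon dispersive bound, and the endpoint Strichartz estimate that follows from it by \cite{KT}:
\begin{equation}\label{disp}
\|e^{-it\La_\si}P_kf\|_{L^\infty}\lesssim2^{5k/2}|t|^{-3/2}\|f\|_{L^1},\qquad\|e^{-it\La_\si}P_kf\|_{L^2_tL^6_x}\lesssim2^{5k/6}\|f\|_{L^2}.
\end{equation}

\begin{lemma}\label{Vlem}
Let $m\ge1$ and $I\subseteq[0,2^m]$. Suppose that $u$ has frequency $2^k$, vanishes outside $I$, and $\|u\|_{V_\si(I)}\le1$. Then $u(t)=\int_\R e^{it\tau}e^{-it\La_\si}F(\tau)\,d\tau$, where, for $\ell>0$ and $l\ge0$,
\begin{equation}\label{mod}
\int_{|\tau|\ge\ell}\|F(\tau)\|_{L^2}^2\,d\tau\lesssim\ell^{-1},\qquad\int_{|\tau|\le2^l}\|F(\tau)\|_{L^2}\,d\tau\lesssim m+l.
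\end{equation}
Moreover, $\|u\|_{L^2_tL^6_x}\lesssim m\,2^{9k/10}$.
\end{lemma}

\begin{proof}
Let $f(t):=e^{it\La_\si}u(t)$. For $s>0$,
\[
\int_\R\|f(t+s)-f(t)\|_{L^2}^2\,dt=\int_0^s\sum_{l\in\mathbb Z}\|f(t+(l+1)s)-f(t+ls)\|_{L^2}^2\,dt\lesssim s.
\]
Applying Plancherel and averaging over $s\in[0,1/\ell]$ gives the first bound in \eqref{mod}. By Cauchy--Schwarz, each dyadic range of $\tau$ then contributes $O(1)$ to the second integral. So does the range $|\tau|\le2^{-m}$, since $\|F(\tau)\|_{L^2}\lesssim2^m$. Finally, we use \eqref{disp} for $|\tau|\le2^k$ and Bernstein's inequality for $|\tau|>2^k$, which gives $\|u\|_{L^2L^6}\lesssim(m+k)2^{5k/6}+2^{k/2}$.
\end{proof}

\subsection{Resonant interactions}
Given $\si_1,\si_2,\si_3$, we consider the phase
\[
\Phi:=\La_{\si_1}(\xi_1)+\La_{\si_2}(\xi_2)+\La_{\si_3}(\xi_3)\qquad\text{on }\{\xi_1+\xi_2+\xi_3=0\}.
\]
We write $\overline k$ and $\underline k$ for the largest and the smallest of $k_1,k_2,k_3$.

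\begin{lemma}\label{LW}
There is $c_0=c_0(d)\in(0,1/2)$ with the following property. Let $\si_i\in\PP$, and let $F_i\ge0$ be supported in $\operatorname{supp}\varphi_{k_i}$, $i=1,2,3$. If $h>0$ and $|\tau|+h\le c_02^{-\underline k}$, then
\[
\int_{\xi_1+\xi_2+\xi_3=0}\mathbf 1_{|\Phi-\tau|\le h}\prod_iF_i(\xi_i)\lesssim h\,\big[2^{\overline k}\log(2^{\overline k}/h)\big]^{1/2}\prod_i\|F_i\|_{L^2}.
\]
\end{lemma}

\begin{proof}
{\bf Step 1: reductions.} If the three $\si_i$ have the same sign, then $|\Phi|\ge3$ and the integral vanishes. Otherwise, after relabeling and changing signs, the integral takes the form
\[
\int F_1(\xi)\int_{S_\xi}F_2(\xi-\eta)F_3(\eta)\,d\eta\,d\xi,\qquad\Phi(\xi,\eta)=\La_1(\xi)-\La_2(\xi-\eta)-\La_3(\eta).
\]
Here $\La_i(x)=\sqrt{1+d_i|x|^2}$ with $d_i\in\{d,1\}$, and $k_3\le k_2$. The set $S_\xi$ consists of the points $\eta$ for which $|\Phi(\xi,\eta)-\tau|\le h$ and the three support conditions hold.

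Let $\lambda:=2^{\overline k}$ and $\mu:=2^{k_3}$. If $\eta\in S_\xi$, then $\La_1\ge\La_2+\La_3-c_0$. Hence $|\xi|\approx\lambda$ and $\mu\approx2^{\underline k}$. If $d_1\le\min(d_2,d_3)$, then
\[
-\Phi\ge\La_1(\xi-\eta)+\La_1(\eta)-\La_1(\xi)\ge\La_1(\eta)-\sqrt{d_1}|\eta|\gtrsim\mu^{-1},
\]
so $S_\xi$ is empty when $c_0$ is small. We may therefore assume that $d_1=1$ and $\min(d_2,d_3)=d$.

{\bf Step 2: Cauchy--Schwarz.} We estimate the $L^2_\xi$ norm of the inner integral. Let $\eta_\perp$ be the component of $\eta$ orthogonal to $\xi$. The set $\{|\eta|\le2\mu,\ |\eta_\perp|\le h\}$ has measure $O(h^2\mu)$, so it contributes $O(h\mu^{1/2}\|F_2\|_{L^2}\|F_3\|_{L^2})$.

Fix a small $\kappa=\kappa(d)>0$. We split the rest of $S_\xi$ dyadically in $|\eta_\perp|$, and then subdivide each piece. This gives $O(\log(\mu/h))$ cells, such that any two points $\eta,\widetilde\eta$ in the same cell satisfy
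\begin{equation}\label{close}
|\widetilde\eta-\eta|\le\kappa\mu,\qquad|\xi\times(\widetilde\eta-\eta)|\le\kappa|\xi\times\eta|,\qquad\xi\times\eta\ne0.
\end{equation}
We apply Cauchy--Schwarz to the sum over the cells, and again inside each cell. The square of the remaining $L^2_\xi$ norm is then at most
\[
C\log(\mu/h)\iint F_3(\eta)^2F_2(\zeta)^2\,|\Omega_{\eta,\zeta}|\,d\eta\,d\zeta,
\]
where $\Omega_{\eta,\zeta}$ is the set of $\xi$ such that $\eta$ and $\widetilde\eta:=\xi-\zeta$ belong to $S_\xi$ and satisfy \eqref{close}. It remains to prove that
\begin{equation}\label{Omega}
|\Omega_{\eta,\zeta}|\lesssim h^2\lambda.
\end{equation}

{\bf Step 3: the set lies in a slab.} Let $\xi\in\Omega_{\eta,\zeta}$, $q:=\widetilde\eta-\eta=\xi-\zeta-\eta$, and $\theta:=|\xi\times\eta|$. The sines of the angles between lines obey the triangle inequality, so
\begin{equation}\label{etaq}
|\eta\times q|\le\frac{|\eta||\xi\times q|+|q||\xi\times\eta|}{|\xi|}\lesssim\frac{\kappa\theta\mu}\lambda.
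\end{equation}
Hence $\xi\times\eta=\zeta\times\eta+O(\kappa\theta)$, and $\theta\approx\theta_0:=|\zeta\times\eta|$. The unit vector $\nu:=\zeta\times\eta/\theta_0$ does not depend on $\xi$. It is orthogonal to $\zeta+\eta=\xi-q$, which has length $\approx\lambda$. Therefore
\begin{equation}\label{slab}
|\xi\cdot\nu|=|q\cdot\nu|\le\frac{|q\times(\xi-q)|}{|\xi-q|}\lesssim\frac{\theta_0}\lambda.
\end{equation}

{\bf Step 4: transversality.} On $\Omega_{\eta,\zeta}$ each of the functions
\[
\Psi_1(\xi):=\La_1(\xi)-\La_2(\xi-\eta),\qquad\Psi_2(\xi):=\La_1(\xi)-\La_3(\xi-\zeta)
\]
takes values in a fixed interval of length $2h$. Let $\omega_1:=\La_1(\xi)$, $\omega_2:=\La_2(\xi-\eta)/d_2$, $\omega_3:=\La_3(\widetilde\eta)/d_3$, and $\Delta:=\omega_2+\omega_3-\omega_1$. Then
\[
\nabla\Psi_1=\frac\xi{\omega_1}-\frac{\xi-\eta}{\omega_2},\qquad\nabla\Psi_2=\frac\xi{\omega_1}-\frac{\eta+q}{\omega_3},
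\]
and expanding the cross product gives
\[
\omega_1\omega_2\omega_3\,\nabla\Psi_1\times\nabla\Psi_2=-\Delta\,\xi\times\eta+(\omega_3-\Delta)\,\xi\times q-\omega_1\,\eta\times q.
\]
Since $\min(d_2,d_3)=d<1$, for small $c_0$ and $\kappa$ we have
\[
\Delta=(d_2^{-1}-1)\La_2(\xi-\eta)+(d_3^{-1}-1)\La_3(\eta)-\Phi(\xi,\eta)+O(\kappa\mu)\gtrsim\mu.
\]
Also $\omega_1,\omega_2\lesssim\lambda$ and $\omega_3\lesssim\mu$. By \eqref{close} and \eqref{etaq}, the last two terms in the cross product are $O(\kappa\Delta\theta_0)$. Thus
\[
|(\nabla\Psi_1\times\nabla\Psi_2)\cdot\nu|\gtrsim\theta_0/\lambda^2.
\]

The left-hand side is the Jacobian of $(\Psi_1,\Psi_2)$ restricted to a plane orthogonal to $\nu$. On such a plane, a value $(s_1,s_2)$ has at most $8$ preimages with nonzero Jacobian. Indeed, with $y=\La_1(\xi)$, these preimages are nondegenerate solutions of
\[
y^2=1+|\xi|^2,\quad(y-s_1)^2=1+d_2|\xi-\eta|^2,\quad(y-s_2)^2=1+d_3|\xi-\zeta|^2,
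\]
which are three quadratic equations in three unknowns, and B\'ezout's theorem applies. By the area formula, each such planar section of $\Omega_{\eta,\zeta}$ has area $O(h^2\lambda^2/\theta_0)$. Together with \eqref{slab} this proves \eqref{Omega}.
\end{proof}

\begin{lemma}\label{Tri}
Let $m\ge1$, $I\subseteq[0,2^m]$, and $\si_i\in\PP$. If the scalar functions $u_i$ have frequencies $2^{k_i}$, then
\[
\Big|\int_I\int_{\R^3}u_1u_2u_3\,dx\,dt\Big|\lesssim m^4\,2^{9\overline k/10}\,2^{\underline k}\prod_i\|u_i\|_{V_{\si_i}(I)}.
\]
\end{lemma}

\begin{proof}
We normalize the three norms to be $1$ and extend the functions by zero. Let $\ell:=c_02^{-\underline k}/4$ and $h:=2^{-m}\ell$. Fix a real Schwartz function $\chi$ with $\chi\ge1$ on $[0,1]$ and $\operatorname{supp}\widehat\chi\subseteq[-1,1]$. The function $1/\chi(ht)$ has supremum and total variation $O(1)$ on $I$, so it can be absorbed into $u_1$. It therefore suffices to estimate $\iint\chi(ht)u_1u_2u_3\,dx\,dt$.

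In the representation of Lemma \ref{Vlem}, let $u_i'$ be the part with $|\tau|\le\ell$, and let $u_i'':=u_i-u_i'$. Then
\[
u_1u_2u_3=u_1''u_2u_3+u_1'u_2''u_3+u_1'u_2'u_3''+u_1'u_2'u_3'.
\]
We have $\|u_i''\|_{L^2L^2}\lesssim2^{\underline k/2}$. Both $u_i$ and $u_i'$ are $O(m)$ in $L^\infty L^2$ and $O(m2^{9\overline k/10})$ in $L^2L^6$. We estimate each of the first three terms in $L^2L^2\times L^2L^6\times L^\infty L^2$. The spatial exponents add up to $7/6$, which we correct by Bernstein's inequality on the factor of lowest frequency, at the cost $2^{\underline k/2}$. These terms are thus $O(m^22^{9\overline k/10}2^{\underline k})$.

The last term contributes a constant multiple of
\[
\int_{[-\ell,\ell]^3}\int_{\xi_1+\xi_2+\xi_3=0}\frac1h\,\widehat\chi\Big(\frac{\Phi-\tau_1-\tau_2-\tau_3}h\Big)\prod_i\widehat{F_i}(\tau_i,\xi_i)\,d\tau_1d\tau_2d\tau_3.
\]
By Lemma \ref{LW} and \eqref{mod}, this is $O\big(m^3[2^{\overline k}(m+\overline k)]^{1/2}\big)$.
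\end{proof}

\subsection{Nonresonant interactions}
Fix a sufficiently large integer $\D=\D(d)$. We use the convention $-0=0$ for the index $\si=0$.

\begin{lemma}\label{NF}
Let $\si_1,\si_2\in\PP\cup\{0\}$ with $(\si_1,\si_2)\ne\pm(b,-b)$. Let $\si_3\in\PP$ and $k_3\le k_2-\D$. There is a kernel $K$ with
\begin{equation}\label{kernel}
\iint|K(y,z)|(1+2^{k_2}|y|)\,dy\,dz\lesssim
\begin{cases}2^{-k_2}&\text{if }\si_1\ne-\si_2,\\2^{11k_3}&\text{if }\si_1=-\si_2,\end{cases}
\end{equation}
such that the form $\T(g_1,g_2,g_3):=\iiint K(y,z)g_1(x)g_2(x-y)g_3(x-z)\,dx\,dy\,dz$ satisfies
\begin{equation}\label{NFid}
\begin{split}
\int g_1g_2g_3\,dx={}&\frac d{dt}\T(g_1,g_2,g_3)-\T(D_{\si_1}g_1,g_2,g_3)\\
&-\T(g_1,D_{\si_2}g_2,g_3)-\T(g_1,g_2,D_{\si_3}g_3)
\end{split}
\end{equation}
whenever $g_2$ and $g_3$ have frequencies $2^{k_2}$ and $2^{k_3}$.
\end{lemma}

\begin{proof}
Write $\Phi=\La_{\si_1}(\xi+\eta)+\La_{\si_2}(\xi)+\La_{\si_3}(\eta)$. The identity holds with
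\[
\widehat K(\xi,\eta):=i\Phi^{-1}\widetilde\varphi_{k_2}(\xi)\widetilde\varphi_{k_3}(\eta),
\]
where $\widetilde\varphi_k:=\sum_{|l-k|\le1}\varphi_l$. The left-hand side of \eqref{kernel} is bounded by a constant times the $H^5(\R^6)$ norm of $\widehat K$ in the rescaled variables $(2^{-k_2}\xi,2^{-k_3}\eta)$. In these variables the support is bounded.

Suppose that $\si_1\ne-\si_2$. The five speeds $0,\pm\sqrt d,\pm1$ are distinct, so $|\Phi|\gtrsim2^{k_2}$ when $\D$ is large. The rescaled derivatives of $2^{-k_2}\Phi$ are bounded, and the first estimate follows.

Suppose that $\si_1=-\si_2\in\{0,\pm e\}$. Then
\[
\Phi=\La_{\si_3}(\eta)+\int_0^1\eta\cdot\nabla\La_{\si_1}(\xi+s\eta)\,ds,\qquad|\Phi|\ge\La_e(\eta)-\sqrt d|\eta|\gtrsim2^{-k_3}.
\]
The rescaled derivatives of $2^{-k_3}\Phi$ are bounded. Hence the rescaled derivatives of $1/\Phi$ of order at most $5$ are $O(2^{-k_3}2^{12k_3})$.
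\end{proof}

\subsection{Consequences of the bootstrap assumption}
From here to the end of Section \ref{low} we assume \eqref{hyp}. When $j$ is fixed, with $t_j<T'$, we write $I,m,\ve$ for $I_j,m_j,\ve_j$. Thus $\ve=\gamma^3m^{1/10}$.

\begin{lemma}\label{Cons}
Let $F_k:=\sum_{\si\in\PP}\|P_kU_\si^\flat\|_{V_\si(I)}$. For $t\in I$, $\si\in\PP$, and $1\le p\le15$,
\begin{gather}
\sum_k2^{15k}\|P_kU_\si^\sharp(t)\|_{L^\infty}\lesssim\ve\,(1+t)^{-9/8},\label{sharpbd}\\
F_k\lesssim\ve\min(m^{-15/2},2^{-30k}),\qquad\sum_k2^{pk}F_k\lesssim\ve\,m^{(p-30)/4},\label{flatbd}\\
\|a\|_{L^2\cap L^\infty(I)}\lesssim\gamma\,m^{-2},\qquad\int_Ia^3\,dt\lesssim\gamma\ve\,m^{-9}.\label{abd}
\end{gather}
\end{lemma}

\begin{proof}
Let $j\ge1$. For $s\le t_{j-1}$ we have $\|\N(s)\|_{L^1}\lesssim\ve^2+\ve^3\lesssim\ve m$ and $t-s\ge t/2$. By \eqref{disp}, interpolation, and Bernstein's inequality, $e^{-it\La_\si}P_k$ maps $L^1$ to $L^{12}$ with norm $O(2^{Ck}|t|^{-5/4})$. Since $t_{j-1}\le t^{1/10}$ and $\Pi_\si$ is bounded on $L^{12}$, the definition \eqref{sharp} gives
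\[
\|U_\si^\sharp(t)\|_{L^{12}}\lesssim\ve\,m^Ct^{-5/4+1/10}.
\]
Only frequencies $2^k\lesssim m$ occur, and $m^C\lesssim t^{1/40}$. This proves \eqref{sharpbd}.

For $k\le k_*+1$ we have $\|P_kU^\sharp\|_{L^2}\le\|P_kU\|_{L^2}+\|U^\flat\|_{L^2}\lesssim\ve2^{-30k}$, and $P_kU^\sharp=0$ for larger $k$. Together with \eqref{hyp} this gives \eqref{flatbd}. When $j=0$ both \eqref{sharpbd} and \eqref{flatbd} are immediate.

By interpolation, $\|U^\sharp(t)\|_{W^{14,6}}\lesssim\ve(1+t)^{-3/4}$. For $U^\flat$ we use Lemma \ref{Vlem}, Bernstein's inequality, and \eqref{flatbd} with $p=15$. Hence $a_1:=\|U\|_{W^{14,6}}$ satisfies
\[
\|a_1\|_{L^2(I)}\lesssim\ve\,m^{-11/4},\qquad\|a_1\|_{L^\infty(I)}\lesssim\ve\,m^{-15/4}.
\]
By \eqref{decomp} and \eqref{standing},
\begin{equation}\label{U0}
\sum_k2^k\|P_kU_0\|_{L^\infty}\lesssim\delta.
\end{equation}
Therefore
\[
\|P_kU_0\|_{L^6}\lesssim2^{k/6}\|P_kU_0\|_{L^{9/2}}\lesssim2^{k/6}(2^{-k}\delta)^{5/9}(2^{-32k}\ve)^{4/9}.
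\]
Using \eqref{deltam} we obtain $a_0:=\|U_0\|_{W^{14,6}}\lesssim\ve^{4/9}2^{-11m/20}$.

Finally, $W^{14,6}$ is an algebra, so $a\le a_0+a_1+Ca^2$ on $[0,T']$. The function $a$ is continuous, $a(0)\lesssim\ep$, and $a_0+a_1\lesssim\gamma$. Thus $a\lesssim a_0+a_1$, and \eqref{abd} follows.
\end{proof}

Summing over $j$ gives the second bound in \eqref{concl}. In particular $a\le1$. We define the frequency envelope
\[
h_k(t):=\sum_{l\ge0}2^{-|k-l|}2^{Nl}\|P_lw(t)\|_{L^2},\qquad\sum_kh_k^2\approx\|w\|_{H^N}^2.
\]
In a product of frequency $2^k$, at least one factor has frequency $\gtrsim2^k$. Also $\|\N\|_{W^{13,6}}\lesssim a^2$. Using \eqref{decomp} and \eqref{Ueq}, we obtain, for $\si\in\PP\cup\{0\}$,
\begin{equation}\label{blocks}
\begin{aligned}
\|P_kU_\si\|_{L^2}&\lesssim2^{-Nk}h_k,&\|P_kU_\si\|_{L^\infty}&\lesssim2^{-27k/2}a,\\
\|P_kU_*\|_{L^2}&\lesssim2^{-Nk}ah_k,&\|P_kU_*\|_{L^\infty}&\lesssim2^{-27k/2}a^2,\\
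\|P_kD_\si U_\si\|_{L^2}&\lesssim2^{k-Nk}ah_k,\qquad&\|P_kD_\si U_\si\|_{L^\infty}&\lesssim2^{-25k/2}a^2.
\end{aligned}
\end{equation}

A \emph{block of type $(\si,k)$}, where $\si\in\PP\cup\{0,*\}$, is a scalar component of $2^{-|\beta|k}\partial^\beta P_kU_\si$ with $|\beta|\le N$. Blocks obey the same bounds as $P_kU_\si$. If $\si=\pm b$ and the block is a fluid component, then its $L^2$ and $V_\si$ norms gain an additional factor $2^{-k}$, by \eqref{eig}.

We divide the triples of types $(\si_i,k_i)$, with $k_3\le k_2$ and $k_1\le k_2+3$, into four classes.
\begin{itemize}
\item[(I)] Some $\si_i$ equals $*$.
\item[(II)] The triple is not in (I), and either $\si_3=0$, or $k_3>k_2-\D$ and some $\si_i$ equals $0$.
\item[(III)] All $\si_i$ are in $\PP$, and either $k_3>k_2-\D$ or $(\si_1,\si_2)=\pm(b,-b)$.
\item[(IV)] All other triples. These satisfy the hypotheses of Lemma \ref{NF}.
\end{itemize}

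\section{Energy estimates}\label{energy}

\subsection{The total energy}
We first show that the normal form does not lose derivatives.

\begin{lemma}\label{cancel}
Let $g_1,g_2$ be blocks of types $(\si,k_1)$ and $(-\si,k_2)$, where $\si\in\{e,0,-e\}$, $|k_1-k_2|\le3$, and $k_2\ge\D$. Write $g^y:=g(\cdot-y)$. Then, for $f\in W^{1,\infty}$,
\[
\Big|\int f\,\big[(D_\si g_1)g_2^y+g_1(D_{-\si}g_2)^y\big]\,dx\Big|\lesssim(1+2^{k_2}|y|)\,\|f\|_{W^{1,\infty}}\,2^{-2Nk_2}a\,h_{k_2}^2.
\]
\end{lemma}

\begin{proof}
Let $\mathcal L_\iota:=v\cdot\nabla+\frac{i\iota}2\rho|\nabla|$. We claim that a block $g$ of type $(\si,k)$, $k\ge5$, satisfies
\begin{equation}\label{para}
\|D_\si g+\mathcal L_{\iota_\si}g\|_{L^2}\lesssim2^{-Nk}ah_k.
\end{equation}
We have $g=Sw$ and $D_\si g=S\N$, where the symbol of $S$ is a row of $2^{-|\beta|k}(i\xi)^\beta\varphi_k\Pi_\si$. The terms of $\N$ without derivatives are acceptable errors. If $u$ is a component of $w$, then
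\[
\|S(u\,\partial w)-u\,S\partial w\|_{L^2}\lesssim2^{-Nk}ah_k,
\]
and the same holds with $S$ multiplied by a constant matrix. For $P_{\le k-4}u$ this is the usual commutator estimate. For $P_{>k-4}u$ we bound the two terms separately, placing $\partial w$ in $L^\infty$. Up to acceptable errors, $S\N$ therefore equals $-v\cdot\nabla S\mathsf Fw-\frac i2\rho\,S\mathsf A(-i\nabla)w$. Now \eqref{para} follows from \eqref{acoustic}.

Let $\iota=\iota_\si$. Since $\rho$ and $v$ have Lipschitz constant $O(a)$,
\[
\|(\mathcal L_{-\iota}g_2)^y-\mathcal L_{-\iota}(g_2^y)\|_{L^2}\lesssim a\,2^{k_2}|y|\,\|g_2\|_{L^2}.
\]
It remains to estimate
\[
\int f\big[(\mathcal L_\iota g_1)g_2^y+g_1\mathcal L_{-\iota}(g_2^y)\big]\,dx=-\int\dv(fv)\,g_1g_2^y\,dx+\frac{i\iota}2\int g_1\,\big[|\nabla|,f\rho\big]g_2^y\,dx.
\]
Both terms are $O(a\|f\|_{W^{1,\infty}}\|g_1\|_{L^2}\|g_2\|_{L^2})$. For the second we use Calder\'on's estimate $\|[|\nabla|,u]\|_{L^2\to L^2}\lesssim\|\nabla u\|_{L^\infty}$.
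\end{proof}

\begin{proposition}\label{En}
For $t\le T'$ we have $\|w(t)\|_{H^N}\lesssim\ep\,e^{C\delta t}$. In particular, if $c_1$ is small and $t_j\le T'$, then
\begin{equation}\label{Enj}
\sup_{I_j}\|w\|_{H^N}\lesssim\ep\,m_j^{1/40}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\E:=\sum_{|\beta|\le N}\|\partial^\beta w\|_{L^2}^2$. The linear terms do not contribute to $\partial_t\E$, and the cubic part of $\N$ contributes $O(a^2\E)$. The first order part of $Q$ is symmetric, so the terms with $N+1$ derivatives on one factor can be integrated by parts. What remains is a linear combination of integrals
\[
\int\partial^{\beta_1}w_{i_1}\partial^{\beta_2}w_{i_2}\partial^{\beta_3}w_{i_3}\,dx,\qquad|\beta_i|\le N,\quad\sum|\beta_i|\le2N+1.
\]
By (F), each contains at least two fluid components. We decompose the factors using \eqref{decomp} and the projections $P_k$, and order the frequencies so that $k_3\le k_2\le k_1\le k_2+3$. This gives terms
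\[
\Theta\int g_1g_2g_3\,dx,\qquad|\Theta|\lesssim2^{2Nk_2+k_3},
\]
where $g_i$ is a block of type $(\si_i,k_i)$.

{\bf Classes (I) and (II).} By \eqref{blocks}, with $g_3$ in $L^\infty$, the terms in (I) add up to $O(a^2\E)$. In (II) there is a block with $\si_i=0$ and $2^{k_i}\approx2^{k_3}$, and we place it in $L^\infty$. By \eqref{U0} these terms add up to $O(\delta\E)$.

{\bf Class (III).} On $I=I_j$ we split $g_3$ according to $U=U^\sharp+U^\flat$. By \eqref{sharpbd}, the first part gives $O(\ve^3(1+t)^{-9/8})$, whose integral over $I$ is $O(\ve^32^{-m/80})$.

To the second part we apply Lemma \ref{Tri} on $I\cap[0,t]$. If $k_3>k_2-\D$, then $\|g_1\|_V\|g_2\|_V\lesssim\ve^22^{-60k_2}$, and we obtain $O(m^4\ve^22^{7k_3}F_{k_3})$. If $(\si_1,\si_2)=\pm(b,-b)$, then one of $g_1,g_2$ is a fluid component. Hence $\|g_1\|_V\|g_2\|_V\lesssim\ve^22^{-(2N+1)k_2}$, and we obtain $O(m^4\ve^22^{-k_2/10}2^{2k_3}F_{k_3})$. By \eqref{flatbd}, the total contribution of class (III) on $I$ is $O(\ve^3m^{-7/4})$.

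{\bf Class (IV).} We use \eqref{NFid}. By \eqref{kernel} and \eqref{blocks},
\[
|\Theta\,\T(g_1,g_2,g_3)|\lesssim2^{-k_3/2}ah_{k_2}^2,\qquad|\Theta\,\T(g_1,g_2,D_{\si_3}g_3)|\lesssim2^{-k_3/2}a^2h_{k_2}^2.
\]
We also have
\[
|\Theta|\,\big|\T(D_{\si_1}g_1,g_2,g_3)+\T(g_1,D_{\si_2}g_2,g_3)\big|\lesssim2^{-k_3/2}a^2h_{k_2}^2.
\]
If $\si_1\ne-\si_2$, this holds because the factor $2^{-k_2}$ in \eqref{kernel} compensates for the derivative lost in \eqref{blocks}. If $\si_1=-\si_2$, it follows from Lemma \ref{cancel} with $f=g_3(\cdot-z)$, since $\|f\|_{W^{1,\infty}}\lesssim2^{-25k_3/2}a$. Thus the terms in (IV) add up to the time derivative of a function of size $O(a\E)$, plus $O(a^2\E)$.

We integrate in time and use $\|a\|_{L^2\cap L^\infty}\lesssim\gamma$ to get
\[
\E(t)\lesssim\ep^2+\gamma\sup_{s\le t}\E(s)+\delta\int_0^t\E(s)\,ds+\sum_j\ve_j^3m_j^{-7/4}.
\]
The last sum is $O((\overline C\ep)^3)$, which is $O(\ep^2)$ for small $\ep$. Gronwall's inequality gives the first claim, and \eqref{deltam} gives the second.
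\end{proof}

\subsection{Control of the vorticity}
Let $X(t,x)$ be the flow of $v$, with $X(0,x)=x$, and let $A(t):=\int_0^t\|Y(s)\|_\B\,ds$.

\begin{proposition}\label{Vort}
For $t\le T'$,
\begin{gather}
\|Y(t)\|_{L^\infty}\lesssim e^{CA(t)}\|Y_0\|_{L^\infty},\qquad\|Y(t)\|_{C^\alpha}\lesssim e^{CA(t)}\|Y_0\|_{C^\alpha},\label{Ybd}\\
\sup_x|X(t,x)-x|\lesssim1+\int_0^t\|Y(s)\|_{L^\infty}\,ds.\label{Xbd}
\end{gather}
\end{proposition}

\begin{proof}
The third equation of \eqref{EM} can be written as
\[
v+\nabla\times\nabla\times v=\partial_tE-\nabla\times Y-nv.
\]
The inverse $\mathcal K$ of the operator on the left has the symbol $(1+\xi\otimes\xi)/(1+|\xi|^2)$, which is smooth and of order $0$. Let $\psi:=\mathcal KE$ and $v_Y:=-\nabla\times\La_b^{-2}Y$. Then $v=\partial_t\psi+v_Y-\mathcal K(nv)$, so
\begin{equation}\label{drift}
(\partial_t+v\cdot\nabla)(x-\psi)=u:=v_Y-\mathcal K(nv)-v\cdot\nabla\psi.
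\end{equation}
We have $\|\psi\|_{C^3}\lesssim a$, $\|u-v_Y\|_{C^2}\lesssim a^2$, and $\|v_Y\|_{L^\infty}\lesssim\|Y\|_{L^\infty}$. Integrating \eqref{drift} along the flow proves \eqref{Xbd}.

Let $M:=\mathrm{Id}-D\psi$, which is close to the identity, and let $H:=(Du)M^{-1}$. Then
\[
\|H\|_{L^\infty}\lesssim\|Y\|_\B+a^2,\qquad\|H\|_{C^\alpha}\lesssim\|Y\|_{C^\alpha}+a^2.
\]
Differentiating \eqref{drift} gives $(\partial_t+v\cdot\nabla)M+M\,Dv=HM$. Hence $G:=(M\circ X)DX$ solves $\partial_tG=(H\circ X)G$. It follows that the flow from time $s$ to time $t\ge s$, and its inverse, have Lipschitz constants $O(e^{C(A(t)-A(s))})$.

The field $Y/(1+n)$ solves $(\partial_t+v\cdot\nabla)f=(Dv)f$. Therefore $\mathcal Y:=MY/(1+n)$ solves
\[
(\partial_t+v\cdot\nabla)\mathcal Y=H\mathcal Y.
\]
The norms of $\mathcal Y$ and $Y$ are comparable, both in $L^\infty$ and in $C^\alpha$. The first bound in \eqref{Ybd} follows. Also $\|H\mathcal Y\|_{C^\alpha}\lesssim(\|Y\|_\B+a^2)\|Y\|_{C^\alpha}$, so integration along the flow gives
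\[
\|Y(t)\|_{C^\alpha}\lesssim e^{CA(t)}\|Y_0\|_{C^\alpha}+\int_0^te^{C(A(t)-A(s))}\big(\|Y(s)\|_\B+a(s)^2\big)\|Y(s)\|_{C^\alpha}\,ds.
\]
Gronwall's inequality completes the proof.
\end{proof}

\section{Improved control of the variation norms, I: high derivatives}\label{high}

We estimate variation norms by duality. Given finitely many disjoint intervals $J\subseteq I$ and functions $\phi_J$ with $\sum\|\phi_J\|_{L^2}^2\le1$, define the test function
\begin{equation}\label{test}
\psi(t):=\sum_J\mathbf 1_J(t)\,\overline{e^{-it\La_\si}P_k\Pi_\si\phi_J}.
\end{equation}
It has frequency $2^k$, and $\|\psi\|_{V_{-\si}(I)}\lesssim1$. If $D_\si u=\Pi_\si f$, then
\begin{equation}\label{dual}
[P_ku]_{\si,I}\le\sup_\psi\Big|\int_I\int\psi\cdot f\,dx\,dt\Big|.
\end{equation}

\begin{proposition}\label{Hi}
For $\si\in\PP$ and $k\ge0$ we have $2^{N_\si k}\|P_kU_\si\|_{V_\si(I)}\lesssim\ep\,m^{1/10}+\gamma\ve$.
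\end{proposition}

\begin{proof}
By \eqref{Enj} and \eqref{dual}, it suffices to bound $2^{N_\si k}\int_I\int\psi\cdot\N$. The cubic part of $\N$ contributes $O(\ve\|a\|_{L^2(I)}^2)$. We decompose the quadratic part into terms
\[
\Theta\int_I\int g_1g_2g_3\,dx\,dt.
\]
Here $g_2$ and $g_3$ are blocks with $k_3\le k_2$. The function $g_1$ is a component of $\psi$, multiplied by $2^k$ if $\si=\pm b$ and the component is a fluid one. We assign it the type $(\si_1,k_1):=(-\si,k)$. Then $k\le k_2+3$, $\|g_1\|_V\lesssim1$, and $\|g_1\|_{L^2}\lesssim\|\phi_J\|_{L^2}$ on $J$.

By (F), a derivative in $Q$ is always paired with a fluid component of $\psi$. Consequently
\begin{equation}\label{Theta}
|\Theta|\lesssim2^{k-k_2}2^{Nk_2}\ \text{ if }\si=\pm b,\qquad|\Theta|\lesssim2^{k-k_2}2^{(N-1)k_2}\ \text{ if }\si=\pm e.
\end{equation}

{\bf Classes (I) and (II).} We use H\"older's inequality as in Proposition \ref{En}. The terms in (I) add up to $O(\ve\|a\|^2_{L^2(I)})$. By \eqref{U0}, \eqref{deltam}, and \eqref{Enj}, the terms in (II) add up to at most
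\[
C\delta2^m\sup_I\|w\|_{H^N}\lesssim\ep\,m^{1/40}\log m.
\]

{\bf Class (III).} The part of $g_3$ that comes from $U^\sharp$ contributes $O(\ve^22^{-m/80})$. For the other part we use Lemma \ref{Tri}. If $k_3>k_2-\D$, we obtain $O(m^4\ve2^{4k_3}F_{k_3})$.

Otherwise $\si_2=\si=\pm b$ and $|k-k_2|\le3$. We claim that $|\Theta|\,\|g_2\|_V\lesssim\ve2^{-k}$. This is clear if $g_2$ is a fluid component. If it is not, then by (F) the term has no derivative and $g_1$ comes from a fluid component, so $|\Theta|\lesssim2^{(N-1)k}$. This proves the claim, and we obtain $O(m^4\ve2^{k_3}F_{k_3})$. By \eqref{flatbd}, the total for class (III) is $O(\ve^2m^{-5/2})=O(\gamma\ve)$.

{\bf Class (IV).} Here $|k-k_2|\le3$. Fix $J$, and for $t\in J$ let $G(t)$ be the sum of the terms $\Theta\int g_1g_2g_3\,dx$ in this class. On $J$ we have $D_{\si_1}g_1=0$. By \eqref{NFid} and \eqref{blocks} we can write $G=\partial_tG_1+G_2$, with
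\[
|G|+|G_1|\lesssim\ve a\|\phi_J\|_{L^2},\qquad|G_2|\lesssim\ve a^2\|\phi_J\|_{L^2}.
\]
The derivative lost in $D_{\si_2}g_2$ is recovered from \eqref{kernel} if $\si_2\ne\si$, and from \eqref{Theta} if $\si_2=\si=\pm e$.

If $|J|\le2$ we integrate the bound on $G$. Otherwise we choose points $s,s'$ in the first and last unit subintervals of $J$, with $a(s),a(s')\le\|a\|_{L^2(J)}$. We use the identity $G=\partial_tG_1+G_2$ on $[s,s']$, and the bound on $G$ on the rest of $J$. In both cases
\[
\Big|\int_JG\,dt\Big|\lesssim\ve\,\|a\|_{L^2(J)}\|\phi_J\|_{L^2}.
\]
By Cauchy--Schwarz and \eqref{abd}, the sum over $J$ is $O(\gamma\ve)$.
\end{proof}

\section{Improved control of the variation norms, II: the remainder}\label{low}

On $I$ we separate the interactions between $U^\flat$ and the vorticity from the other terms:
\begin{equation}\label{flateq}
(\partial_t+iL)U^\flat=\Pi\big[Q(U_0,U^\flat)+Q(U^\flat,U_0)\big]+\Pi\N',
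\end{equation}
where $\N':=\N-Q(U_0,U^\flat)-Q(U^\flat,U_0)$. Let $\mathcal I(t):=\int_{t_j}^te^{-i(t-s)L}\Pi\N'(s)\,ds$.

\begin{lemma}\label{Duh}
For $\si\in\PP$ we have $\|\langle\nabla\rangle\Pi_\si\mathcal I\|_{V_\si(I)}\lesssim\gamma\ve\,m^{-9}$.
\end{lemma}

\begin{proof}
Write $\N'=Q(U^\flat,U^\flat)+Q(U_0,U_0)+\N''$. Each term of $\N''$ is cubic or contains a factor $U_*$ or $U^\sharp$. Since $\|U_*\|_{W^{2,3}}\lesssim a^2$, Lemma \ref{Cons} gives
\[
\int_I\|\N''\|_{H^1}\,dt\lesssim\int_I\big(a^3+\ve^2(1+t)^{-9/8}\big)\,dt\lesssim\gamma\ve\,m^{-9}.
\]

For $Q(U^\flat,U^\flat)$ we use \eqref{dual} and Lemma \ref{Tri}, and sum over the output frequencies $k\le k_2+3$. By \eqref{flatbd} the contribution is at most
\[
Cm^4\sum_{k_3\le k_2}2^{3k_2}2^{k_3}F_{k_2}F_{k_3}\lesssim\ve^2m^{4-27/4-29/4}=\ve^2m^{-10}.
\]

Finally, let $f:=\Pi_\si Q(U_0,U_0)$. We have $\|U_0\|_{W^{1,\infty}}\lesssim\min(\delta,\ve)$, and $\|\partial_tU_0\|_{W^{2,3}}\lesssim a^2$ by \eqref{Ueq}. Hence $\|f\|_{H^1}\lesssim\delta^{2/3}\ve^{4/3}$ and $\|\partial_tf\|_{H^1}\lesssim a^3$. Since $|\La_\si|\ge1$, we can integrate by parts in time when $|J|\ge1$, and we obtain
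\[
\Big\|\int_Je^{is\La_\si}f(s)\,ds\Big\|_{H^1}\lesssim\min(1,|J|)\,\delta^{2/3}\ve^{4/3}+\int_Ja^3\,ds
\]
for every interval $J\subseteq I$. The contribution of this term is therefore $O(2^{m/2}\delta^{2/3}\ve^{4/3}+\int_Ia^3)$, which is acceptable by \eqref{deltam} and \eqref{abd}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boot}]
The bounds \eqref{concl} have already been proved, so it remains to estimate $\mathcal M_j$.

{\bf Step 1: the variation.} By \eqref{hyp} and \eqref{flatbd},
\[
\|U^\flat(t)\|_{H^1}\lesssim\ve\sum_k2^k\min(m^{-8},2^{-30k})\lesssim\ve\,m^{-77/10}.
\]
Using \eqref{flateq}, \eqref{U0}, and Lemma \ref{Duh}, we get
\begin{equation}\label{var}
[U_\si]_{\si,I}=[U_\si^\flat]_{\si,I}\lesssim\gamma\ve\,m^{-9}+\delta\,t_{j+1}\,\ve\,m^{-77/10}.
\end{equation}
By \eqref{deltam} this is $O((\gamma+c_1)\ve m^{-15/2})$.

{\bf Step 2: the initial value.} Suppose that $j\ge1$ and $t_j\le T'$. By \eqref{sharp} and Duhamel's formula,
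\[
U^\flat(t_j)=P_{>k_*}U(t_j)+P_{\le k_*}e^{-it_jL}\big[\Pi f_2+e^{it_jL}U(t_j)-e^{it_{j-1}L}U(t_{j-1})\big].
\]
We use \eqref{Enj} for the first term, and \eqref{var} on $I_{j-1}$ for the difference. Since $\delta t_j\le c_12^{-9m/10}\log m$, this gives
\begin{equation}\label{start}
\|U^\flat(t_j)\|_{L^2}\lesssim\ep\,m^{1/40-8}+(\gamma+c_1)\ve\,m^{-9}.
\end{equation}
This bound also holds for $j=0$, because $m_0\le40$. Its proof does not use \eqref{hyp} on $I_j$.

{\bf Step 3: the $L^2$ norm.} The function $G:=U^\flat-\mathcal I$ satisfies $G=\Pi G$ and
\[
(\partial_t+iL)G=\Pi\big[Q(U_0,G+\mathcal I)+Q(G+\mathcal I,U_0)\big].
\]
We take the scalar product with $G$, and integrate by parts in the symmetric first order part of $Q(U_0,G)$. By \eqref{U0},
\[
\partial_t\|G\|_{L^2}^2\lesssim\delta\,\|G\|_{L^2}\big(\|G\|_{L^2}+\|\mathcal I\|_{H^1}\big).
\]
For small $c_1$ we have $e^{C\delta|I|}\le m^{1/40}$. Hence \eqref{start} and Lemma \ref{Duh} give
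\[
m^8\sup_I\|U^\flat\|_{L^2}\lesssim\ep\,m^{1/20}+(\gamma+c_1)\ve.
\]

Combining this with \eqref{Enj}, Proposition \ref{Hi}, and \eqref{var}, we conclude that
\[
\mathcal M_j\lesssim\big(\overline C^{\,-1}+c_1+\gamma\big)\ve_j.
\]
If $t_j=T'$, then $I_j$ is a single point, and the same bound follows from \eqref{Enj} and \eqref{start} alone. We now choose $c_1$ small, $\overline C$ large, and finally $\ep$ small.
\end{proof}

\section{Proofs of the main theorems}\label{final}

We use the local theory of quasilinear symmetric hyperbolic systems \cite{Ka,Ma}. For data in $H^s$, $s\ge3$, the system \eqref{sym} has a unique maximal solution that is continuous in $H^s$. It can be continued as long as its $H^3$ norm stays bounded.

It suffices to prove uniform bounds for data that lie in every $H^s$. To see this, convolve $(n_0,v_0,E_0,B_0)$ with a nonnegative radial mollifier. This preserves \eqref{constr} and axial symmetry without swirl, and it does not increase any of the norms in the hypotheses. It does not increase $\delta_0$ either, because
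\[
\Gamma(x,y):=x\log(e+y/x)
\]
is increasing in both variables. By the $L^2$ estimate for differences, the regularized solutions converge to the $H^N$ solution on its interval of existence. That solution inherits the uniform bounds and therefore extends to $[0,T]$.

Since $|\rho|\approx|n|$, the norms of $w(0)$ in \eqref{standing} are $O(\ep)$. We will also use the logarithmic inequality, familiar from \cite{BKM},
\begin{equation}\label{loginterp}
\|Y\|_\B\lesssim\sum_k\min\big(\|Y\|_{L^\infty},2^{-\alpha k}\|Y\|_{C^\alpha}\big)\lesssim\Gamma\big(\|Y\|_{L^\infty},\|Y\|_{C^\alpha}\big).
\end{equation}

In each of the two proofs we choose $T$ and $\delta$ as in \eqref{standing}. We then show that $\|Y\|_\B\le\delta/2$ at $t=0$, and on every interval $[0,T']\subseteq[0,T]$ on which the solution exists and $\|Y\|_\B\le\delta$. By \eqref{apriori} and continuity, the solution then exists on $[0,T]$.

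\begin{proof}[Proof of Theorem \ref{Main1}]
Since $\delta_0\lesssim\bar\ep$, we may assume that $T\ge16$. Let $\delta:=c_1/T$, so that $A(t)\le1$. By \eqref{Ybd} and \eqref{loginterp},
\[
\|Y(t)\|_\B\le C\delta_0\le Cc/T\le\delta/2
\]
if $c$ is small. The solution therefore exists on $[0,T]$, and the stated bounds follow from \eqref{concl} and \eqref{Ybd}.

If $Y_0=0$ and $T_0=\infty$, then $T$ is arbitrary and $U_0=0$. Summing the bounds $[U_\si]_{\si,I_j}\le\ve_jm_j^{-15/2}$ gives
\[
\|e^{it'L}U(t')-e^{itL}U(t)\|_{L^2}\lesssim(\log t)^{-7},\qquad t'\ge t\ge16.
\]
By \eqref{abd} we have $a(t)\to0$, so $U_*$ and $\rho-\sqrt d\,n$ tend to $0$ in $L^2$. Thus $e^{itL}(\sqrt d\,n,v,E,B)(t)$ converges in $L^2$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Take $\alpha=1/2$, and let
\[
\mathsf M:=c\log\log\log\log(1/\delta_1),\qquad T:=\mathsf M/\delta_1,\qquad\delta:=c_1T^{-1}\log\log T.
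\]
We choose $\bar\delta$ after $c$, and small enough that $\mathsf M\ge1$.

We use the classical observation of Ukhovskii--Yudovich \cite{UY} on flows without swirl. Let $r$ be the distance from $x$ to the axis. The field $Y_0$ is parallel to $e_\theta$ and vanishes on the axis, so
\[
Y_0(x)=y(x)\,e_3\times x,\qquad|y(x)|\lesssim\delta_1\min(1,1/r).
\]
By uniqueness, $X(t,\cdot)$ commutes with rotations about the axis. Hence $DX\,(e_3\times x)=e_3\times X$. The equation for $Y/(1+n)$ then gives
\[
\frac{Y}{1+n}(t,X(t,x))=\frac{y(x)}{1+n_0(x)}\,e_3\times X(t,x).
\]
Thus $\|Y(t)\|_{L^\infty}\lesssim\delta_1(1+\sup_x|X(t,x)-x|)$. By \eqref{Xbd} and Gronwall's inequality,
\[
\|Y(t)\|_{L^\infty}\lesssim\delta_1e^{C\mathsf M}.
\]
We combine this with the H\"older bound in \eqref{Ybd} and with \eqref{loginterp}, and obtain
\[
A'(t)=\|Y(t)\|_\B\lesssim\delta_1e^{C\mathsf M}(1+A(t)).
\]
Hence $\|Y(t)\|_\B\le\delta_1\exp(e^{C_2\mathsf M})$, where $C_2$ depends only on $d$. Choose $c\le1/(2C_2)$. Then
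\[
\|Y(t)\|_\B\le\delta_1\exp\Big(\sqrt{\log\log\log(1/\delta_1)}\Big)\le\frac{c_1\delta_1\log\log(1/\delta_1)}{2\mathsf M}\le\frac\delta2,
\]
provided that $\bar\delta$ is small enough.
\end{proof}

\end{document}
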